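\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\QHom}{QHom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\lead}{lead}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\Fq}{{\mathbb{F}_q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
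\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\FF}{{\underline{\mathcal{F}}}}
\newcommand{\ulM}{{\underline{M}}}
\newcommand{\s}{\sigma^\ast}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Ab}{\mathrm{Ab}}

\begin{document}

\title{Pure Anderson Motives and Abelian $\tau$-Sheaves in Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bornhofen and Hartl proved that over a field pure $A$-motives and abelian
$\tau$-sheaves have equivalent quasi-isogeny categories. We prove this over an
arbitrary base scheme, locally for the Nisnevich topology, assuming purity only
on the fibers. Over a connected affine base of finite type over a field the
equivalence holds globally if and only if all connected finite \'etale covers of
the base are irreducible. For given rank and dimension it holds over every base
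if and only if these are coprime. We show that \'etale locally the abelian
$\tau$-sheaf can be chosen with a semistable vector bundle of degree zero.
Consequently pure $A$-motives of given rank and dimension form a quasi-compact
Deligne-Mumford stack. Over a field we also extend the equivalence to the
characteristic $\infty$.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

In the arithmetic of function fields the role of abelian varieties is played by
Anderson's pure $t$-motives \cite{An} and, for general coefficients, by
\emph{pure $A$-motives}. In dimension one these come from Drinfeld modules, and
Drinfeld \cite{Dr} showed that over any base scheme they are the same as
suitably normalized elliptic sheaves. Hartl \cite{Ha1} defined elliptic sheaves
of higher dimension, the \emph{abelian $\tau$-sheaves}, and constructed their
moduli stacks. Bornhofen and Hartl \cite{BH} compared the two higher dimensional
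notions over a field. In this article we carry out the comparison over an
arbitrary base.

Let $C$ be a smooth projective curve over $\Fq$, let $\infty$ be a closed point,
and let $\Spec A$ be its complement. An $A$-motive of rank $r$ and dimension $d$
over an $A$-scheme $S$ is a vector bundle $M$ of rank $r$ on $\Spec A\times S$
with a map $\tau:\s M\to M$, whose cokernel has rank $d$ over $S$ and lies on the
graph of the characteristic $S\to\Spec A$. We call it \emph{pure} if each fiber
satisfies Anderson's purity condition. An abelian $\tau$-sheaf is a periodic
chain of vector bundles $\F_i\subset\F_{i+1}$ on $C\times S$ with maps
$\s\F_i\to\F_{i+1}$. Its restriction to $\Spec A\times S$ is a pure $A$-motive.
The main result of \cite[Theorem~3.1 and Corollary~6.12]{BH} concerns the case
where $S$ is the spectrum of a field and $\infty$ is rational. It says that every
pure $A$-motive arises in this way, and that restriction is an equivalence of the
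quasi-isogeny categories.

We allow $\infty$ to have any degree. Our first result is that \emph{for a pure
$A$-motive over any $A$-scheme $S$, the abelian $\tau$-sheaves which restrict to
it are parametrized by an \'etale $S$-scheme, and this scheme is a Nisnevich
covering of $S$} (\ref{ThmX}). So the equivalence holds locally on every base
(\ref{CorLocal}), even though we do not assume that $M$ extends to a vector
bundle on $C\times S$. Globally, and even Zariski locally, it can fail, and we
determine when. \emph{Over a connected affine scheme $S$ which is essentially of
finite type over a field, restriction is an equivalence if and only if every
connected finite \'etale $S$-scheme is irreducible} (\ref{ThmBase}). The
sufficiency of this condition needs no finiteness hypothesis. If one fixes $r$
and $d$ instead of $S$, then \emph{the equivalence holds over all quasi-compact
bases if and only if $\gcd(r,d)=1$} (\ref{ThmCoprime}). In that case there is a
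canonical abelian $\tau$-sheaf, as in Drinfeld's case $d=1$.

Our second result strengthens \cite{BH} already over an algebraically closed
field. The construction given there does not control the vector bundles $\F_i$.
We show that \emph{\'etale locally on $S$ one can choose $\F_0$ semistable of
degree zero on all fibers} (\ref{ThmSS}). The passage to an \'etale covering is
necessary (\ref{ExSS}). It follows that \emph{the pure $A$-motives of rank $r$
and dimension $d$ themselves form a Deligne-Mumford stack, which is quasi-compact
and locally of finite type over $A$} (\ref{ThmModuli}). It is separated exactly
when $\gcd(r,d)=1$. It also follows that every pure $A$-motive over a ring is the
motive of an abelian Anderson $A$-module (\ref{CorModule}). Finally, over a field
we remove the hypothesis of \cite[Corollary~6.12]{BH} that the characteristic is
different from $\infty$ (\ref{ThmInfty}). We do not study the existence question
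for families whose characteristic meets $\infty$.

Some of this has close predecessors. Lattices in families of isoclinic
isocrystals over a normal base were constructed by Oort and Zink \cite{OZ}, and in
equal characteristic by Hamacher and Kim \cite[Lemma~2.9]{HK}. Their lemma
contains the main step of our Corollary~\ref{CorNormal} for a normal base, if the
isocrystal is Zariski locally free. Mornev \cite[\S8]{Mo} treats discrete
valuation rings, and Mornev and Pink \cite[\S10]{MP} treat dense open subsets and
semicontinuity. The shape of Theorem~\ref{ThmX} is suggested by the theory of
local systems of Bhatt and Scholze \cite[\S\S6.8, 7]{BS}, where lattices exist
\'etale locally and nodal curves obstruct their global existence. For $A=\Fq[t]$
and an algebraically closed field, Chen and Maurischat \cite{CM} recently found
normal forms for pure $t$-motives. When $d$ divides $r$ their theorem amounts to
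this case of Theorem~\ref{ThmSS}; see the remark after
Corollary~\ref{CorModule}. The idea of making a bundle semistable by modifications
at one point occurs for connections in work of Gabber and of Esnault and Viehweg
\cite{EV}. Our use of leading terms follows the semimodules of de Jong and Oort
\cite{dJO}.

\subsection*{Notation}

\noindent
\begin{tabular}{@{}p{0.29\textwidth}@{}p{0.71\textwidth}@{}}
$C$ & a smooth projective geometrically irreducible curve over the finite field
$\Fq$ of characteristic $p$, with function field $Q$,\\
$\infty$, $\BF_\infty$, $\delta$ & a closed point of $C$, its residue field, and
its degree,\\
$C'=\Spec A$ & the complement of $\infty$,\\
$z\in Q$ & a uniformizer at $\infty$,\\
$C_S$, $C'_S$, $A_R$ & the base changes from $\Fq$ to a scheme $S$ or a ring $R$,\\
$A_{\infty,R}=(\BF_\infty\otimes_\Fq R)[[z]]$ & the completion of $C_R$ along
$\infty$, and $Q_{\infty,R}=A_{\infty,R}[1/z]$,\\
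$\sigma$ & the identity on $C$ times the $q$-Frobenius of $S$ or $R$,\\
$\CJ$ & the ideal sheaf of the graph of a given morphism $c:S\to C$.
\end{tabular}

\medskip\noindent
An \emph{$A$-scheme} is a scheme with a morphism $c:S\to C'$. For positive
integers $r$ and $d$ we put
\[
m=\gcd(r,d),\qquad k=d/m,\qquad h=r/m,\qquad l=\delta h .
\]
Thus $ld=\delta kr$, and $k,h,l$ depend only on the \emph{weight} $d/r$. We
disregard objects of rank zero. A \emph{Nisnevich covering} is an \'etale morphism
which is surjective on $L$-valued points for all fields $L$.

\section{Pure $A$-motives and abelian $\tau$-sheaves over a base}

\begin{Definition}\label{DefMot}
An \emph{$A$-motive} $\ulM=(M,\tau)$ of rank $r$ and dimension $d$ over an
$A$-scheme $S$ is a locally free sheaf $M$ of rank $r$ on $C'_S$ with an injective
homomorphism $\tau:\s M\to M$, whose cokernel is killed by $\CJ^d$ and is locally
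free of rank $d$ over $\CO_S$.

We call $\ulM$ \emph{uniformly pure} if $M$ extends to a locally free sheaf $\CM$
on $C_S$ such that, for some $k',l'>0$, the map $\tau^{l'}$ is an isomorphism
$(\s)^{l'}\CM\to\CM(k'\cdot\infty)$ near $\infty\times S$. We call $\ulM$
\emph{pure} if its fiber at every point of $S$ is uniformly pure.
\end{Definition}

Over a field both notions are the purity of \cite{An,BH}. Comparing degrees on a
fiber gives $l'd=\delta k'r$, that is, $k'/l'=k/l$.

\begin{Definition}\label{DefAb}
An \emph{abelian $\tau$-sheaf} $\FF=(\F_i,\Pi_i,\tau_i)$ of rank $r$, dimension $d$
and characteristic $c:S\to C$ consists of locally free sheaves $\F_i$ of rank $r$
on $C_S$ and injective homomorphisms $\Pi_i:\F_i\to\F_{i+1}$ and
$\tau_i:\s\F_i\to\F_{i+1}$, such that for all $i\in\Z$
\begin{enumerate}
\item $\Pi_{i+1}\circ\tau_i=\tau_{i+1}\circ\s\Pi_i$,
\item $\Pi_{i+l-1}\circ\dots\circ\Pi_i$ has image $\F_{i+l}(-k\cdot\infty)$,
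\item $\coker\Pi_i$ and $\coker\tau_i$ are locally free of rank $d$ over $\CO_S$,
and $\CJ^d$ kills $\coker\tau_i$.
\end{enumerate}
\end{Definition}

For $\delta=1$ this is \cite[Definition~1.1]{Ha1}. In \cite{BH} multiples of
$(k,l)$ are allowed as well. By Proposition~\ref{PropCrit} below this produces no
further $A$-motives.

The $\Pi_i$ are isomorphisms over $C'_S$, and we set
$\ulM(\FF)=(\F_0|_{C'_S},\Pi_0^{-1}\circ\tau_0)$. If $S$ is an $A$-scheme this is a
uniformly pure $A$-motive. A \emph{prolongation} of $\ulM$ is an abelian
$\tau$-sheaf $\FF$ together with an isomorphism $\ulM(\FF)\cong\ulM$. Morphisms of
either kind of object are homomorphisms compatible with the structure maps. As in
\cite[\S6]{BH}, the two \emph{quasi-isogeny categories} have the morphism sets
\[
\Hom(\ulM,\ulM')\otimes_AQ\qquad\text{and}\qquad
\QHom(\FF,\FF')=\varinjlim_D\Hom\bigl(\FF,\FF'(D)\bigr),
\]
where $D$ runs through the effective divisors on $C$.

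Let $\ulM$ be an $A$-motive over $S=\Spec R$ and put
$N=M\otimes_{A_R}Q_{\infty,R}$. A \emph{lattice} is a finite projective
$A_{\infty,R}$-submodule $\Lambda\subset N$ with $\Lambda[1/z]=N$. We use two
standard facts; see \cite{BL} and \cite[\S1.1]{Zh}.
\begin{itemize}
\item[(L1)] Completion at $\infty$ is an inclusion preserving bijection, compatible
with base change, from the locally free extensions of $M$ to $C_R$ onto the
lattices.
\item[(L2)] If $\Lambda$ is a lattice, a submodule $\Lambda'$ with
$z^n\Lambda\subset\Lambda'\subset\Lambda$ is a lattice if and only if
$\Lambda/\Lambda'$ is projective over $R$.
\end{itemize}
The ideal $\CJ$ generates the unit ideal of $Q_{\infty,R}$, so $\tau:\s N\to N$ is
bijective. We also view $\tau$ as a $\sigma$-linear endomorphism of $N$, and we
write $\tau\Lambda$ for the lattice $\tau(\s\Lambda)$, which is the span of the
image of $\Lambda$. Put
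\[
\Phi=z^k\tau^l .
\]
A lattice is \emph{periodic} if $\Phi\Lambda=\Lambda$, and \emph{admissible} if in
addition $\Lambda\subset\tau\Lambda$. Let $\deg\Lambda$ be the fiberwise degree of
the corresponding bundle. On a fiber $\s$ is an extension of the ground field and
preserves degrees. Hence
\begin{equation}\label{EqDeg}
\deg\tau\Lambda=\deg\Lambda+d,\qquad \deg z\Lambda=\deg\Lambda-\delta r,\qquad
\deg\Phi\Lambda=\deg\Lambda .
\end{equation}
The next lemma is a form of the dictionary in \cite[\S2]{Ha1}.

\begin{Lemma}\label{LemDict}
Prolongations have no non-trivial automorphisms. Over $\Spec R$, completing $\F_0$
at $\infty$ is a bijection from the isomorphism classes of prolongations of $\ulM$
onto the admissible lattices.
\end{Lemma}

\begin{proof}
A homomorphism of locally free sheaves on $C_S$ is determined by its restriction
to $C'_S$, whence the first assertion. By (L1) a prolongation is given by lattices
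$\Lambda_i\subset\Lambda_{i+1}$ with $\Lambda_{i+l}=z^{-k}\Lambda_i$. As
$\coker\tau_i$ is supported away from $\infty$, we have
$\Lambda_{i+1}=\tau\Lambda_i$. So $\Lambda_0$ is admissible and determines all
$\Lambda_i$. Conversely, for admissible $\Lambda$ put
$\Lambda_{i+nl}=z^{-nk}\tau^i\Lambda$ for $i\ge0$ and $n\in\Z$. Then
$\coker\tau_i=\coker\tau$, and $\Lambda_{i+1}/\Lambda_i$ is locally free of rank
$d$ by (L2) and \eqref{EqDeg}.
\end{proof}

Full faithfulness is proved essentially as in \cite[\S3]{BH}.

\begin{Proposition}\label{PropFF}
Let $\FF,\FF'$ be abelian $\tau$-sheaves of characteristic $c$ over a quasi-compact
scheme $S$. Assume that they have the same weight or that $c(S)\subset C'$. Then
\[
\QHom(\FF,\FF')=\Hom\bigl(\ulM(\FF),\ulM(\FF')\bigr)\otimes_AQ .
\]
\end{Proposition}

\begin{proof}
The divisors $\operatorname{div}(a)+n\cdot\infty$ with $0\ne a\in A$ are cofinal,
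and multiplication by $a$ identifies $\FF'(\operatorname{div}(a)+n\cdot\infty)$
with $\FF'(n\cdot\infty)$. So it suffices to extend every
$f:\ulM(\FF)\to\ulM(\FF')$ to a morphism $\FF\to\FF'(n\cdot\infty)$ for some $n$.
By quasi-compactness $f$ extends to $\F_i\to\F'_i(n\cdot\infty)$ for $0\le i<l$ and
large $n$. If the weights agree, periodicity gives the same for all $i$.

Now let $c(S)\subset C'$ and $f\ne0$. We show that the weights agree. A morphism of
$A$-motives which vanishes on all fibers is zero \cite[Proposition~2.5]{Ha2}, so we
may work over a field. Let $\Lambda,\Lambda'$ be the admissible lattices and
$(k,l),(k',l')$ the periods. Let $a$ be maximal with
$f(\Lambda)\subset z^a\Lambda'$. Since $\sigma$ is faithfully flat, $a$ is also
maximal with $f(\tau^{ll'}\Lambda)\subset z^a\tau^{ll'}\Lambda'$, that is, with
$f(\Lambda)\subset z^{a+kl'-k'l}\Lambda'$. Hence $kl'=k'l$.
\end{proof}

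\section{Periodic lattices}

In this section $\ulM$ is an $A$-motive over $\Spec R$. In \cite{BH} prolongations
are built from sums of lattices. Over a ring a sum of lattices need not be a
lattice, but periodicity removes this difficulty.

\begin{Lemma}\label{LemRigid}
Let $\Psi=\Phi^j$ for some $j\ge1$, and let $\Lambda$ be a lattice with
$\Psi\Lambda=\Lambda$.
\begin{enumerate}
\item For every $n\ge1$, the functor which sends an $R$-algebra $R'$ to the set of
lattices $\Lambda'$ over $R'$ with $\Psi\Lambda'=\Lambda'$ and
$z^n\Lambda_{R'}\subset\Lambda'\subset z^{-n}\Lambda_{R'}$ is represented by a
finite \'etale $R$-scheme $Y_n$.
\item Let $\Lambda'$ be a lattice over $R$ with $\Psi\Lambda'=\Lambda'$. Then
$\Lambda+\Lambda'$ is a lattice, whose formation commutes with base change. The
condition $\Lambda\subset\Lambda'$ is represented by an open and closed subscheme
of $\Spec R$.
\end{enumerate}
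\end{Lemma}

\begin{proof}
In 2 choose $n$ with $\Lambda'\in Y_n(R)$. By (L2) all assertions concern direct
summands of the finite projective $R$-module $W=z^{-n}\Lambda/z^n\Lambda$, and they
can be checked after a finite \'etale surjective base change. Put
$\BF=\BF_{q^{lj}}$. The linearization of $\Psi$ on $W$ is bijective. So the scheme
of $\Psi$-invariant bases of $W$ is locally a pullback of the Lang isogeny of a
general linear group, and is finite \'etale and surjective over $\Spec R$. We may
therefore assume that $R$ is an $\BF$-algebra and that $W=W_0\otimes_\BF R$, with
$\Psi$ acting through the Frobenius of $R$.

The finite ring $\BF_\infty[z]/(z^{2n})$ acts on $W$ and commutes with $\Psi$. So
the matrix entries of this action are locally constant functions with values in
$\BF$. After decomposing $\Spec R$, the ring acts on $W_0$. The subscheme of a
Grassmannian over $\BF$ which is fixed by Frobenius is the constant scheme of its
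$\BF$-points. Hence $Y_n$ is the constant scheme on the set of
$\BF_\infty[z]$-stable $\BF$-subspaces of $W_0$. Sums and inclusions of lattices
correspond to sums and inclusions of these subspaces. This proves 1 and 2.
\end{proof}

\begin{Corollary}\label{CorSum}
A uniformly pure $A$-motive over any $A$-scheme has a prolongation.
\end{Corollary}

\begin{proof}
We use the sums of \cite[Proposition~1.4 and Theorem~3.1]{BH}. Over an affine open
subset let $\Lambda$ be the lattice of $\CM$. From
$z^{k'}\tau^{l'}\Lambda=\Lambda$ and $kl'=k'l$ we get $\Phi^{l'}\Lambda=\Lambda$. By
Lemma~\ref{LemRigid}, $\Lambda'=\sum_{0\le j<l'}\Phi^j\Lambda$ and
$\Lambda''=\sum_{0\le i<l}\tau^i\Lambda'$ are periodic lattices. Since
$\Lambda'\subset z^{-k}\Lambda'=\tau^l\Lambda'$, we have
$\Lambda''\subset\tau\Lambda''$. The construction commutes with base change, so the
resulting prolongations glue.
\end{proof}

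We now pass from the fibers to the family. Let $R$ be noetherian. We say that
$\Phi$ is \emph{bounded} on $N$ if there is a finitely generated
$A_{\infty,R}$-submodule $P$ with $P[1/z]=N$ and $\Phi(P)\subset P$. We do not
require $P$ to be projective. The same definition applies to the dual $N^\vee$, on
which $\Phi$ is defined by
$\langle\Phi x,\Phi y\rangle=\sigma^l\langle x,y\rangle$.

\begin{Lemma}\label{LemBounded}
\begin{enumerate}
\item Over a field, $\ulM$ is pure if and only if $\Phi$ is bounded on $N$. This
holds if and only if it holds over a given extension field.
\item If $R$ is noetherian and the fibers of $\ulM$ at the minimal primes are pure,
then $\Phi$ is bounded on $N$ and on $N^\vee$, and $\ulM$ is pure.
\item A pure $A$-motive over any $A$-algebra $R$ is the base change of a pure
$A$-motive over a finitely generated $A$-subalgebra.
\end{enumerate}
\end{Lemma}

\begin{proof}
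Let $R$ be noetherian. Choose linear maps $\iota:N\to Q_{\infty,R}^n$ and
$\pi:Q_{\infty,R}^n\to N$ with $\pi\iota=1$, and let $U_j$ be the matrix of the
$\sigma^{lj}$-linear map $\iota\Phi^j\pi$. Then $U_{i+j}=U_i\,\sigma^{li}(U_j)$. If
$\Phi$ is bounded, the pole orders of the $U_j$ are bounded. The converse holds
too: the span $P$ of all $\Phi^j\pi(A_{\infty,R}^n)$ is then finitely generated,
because $A_{\infty,R}$ is noetherian.

1. This criterion is insensitive to field extensions. A pure $A$-motive has a
periodic lattice by Corollary~\ref{CorSum}. Conversely, over a field $P$ is a
lattice, and $\Phi P\subset P$ forces equality by \eqref{EqDeg}.

2. There are finitely many minimal primes. So there is an $a$ such that, for all
$j$, the polar part of $z^aU_j$ vanishes modulo the nilradical of $R$. Some power
$\sigma^{li}$ kills the nilradical. Then $z^a\sigma^{li}(U_j)$ has no pole, and the
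$U_{i+j}$ have bounded pole orders. The same argument applies to $N^\vee$, because
the dual of a periodic lattice is $\Phi$-stable. Boundedness passes to all fibers,
so they are pure by 1.

3. The pair $(M,\tau)$ and the inclusions $\CJ^dM\subset\tau(\s M)\subset M$
descend to a finitely generated subalgebra $R_0$. There $\tau$ is again injective
with locally free cokernel; see \cite[Propositions~2.3 and 2.4]{Ha2}. Every minimal
prime of $R_0$ lies under a prime of $R$. So the fibers at these primes are pure of
rank $r$ and dimension $d$, and 2 applies.
\end{proof}

Over a separably closed field every periodic lattice has a basis of
$\Phi$-invariant elements. This follows from Lang's theorem modulo the powers of
$z$; see \cite[Proposition~6.1]{TW}.

\begin{Proposition}\label{PropHensel}
If $R$ is a noetherian strictly henselian local ring and $\ulM$ is pure, then $N$
is free with a basis of $\Phi$-invariant elements.
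\end{Proposition}

\begin{proof}
Let $\Fm$ be the maximal ideal and $\kappa=R/\Fm$. We first show that
$W^\Phi\to(W/\Fm W)^\Phi$ is bijective for every finite $R$-module $W$ with a
$\sigma^l$-linear endomorphism $\Phi$. An invariant element of $\Fm W$ lies in
$\bigcap_n\Fm^nW=0$. For surjectivity choose a surjection $R^n\to W$ which is
bijective modulo $\Fm$, and lift $\Phi$ to a map $y\mapsto U\sigma^l(y)$ on $R^n$.
The equation $y=U\sigma^l(y)$ defines an \'etale $R$-scheme, so its solutions over
$\kappa$ lift to $R$.

By Lemma~\ref{LemBounded} there is a finitely generated $\Phi$-stable $P$ with
$P[1/z]=N$. Apply the above to all $P/z^aP$. Since $P$ and $P/\Fm P$ are
$z$-adically complete, $P^\Phi\to(P/\Fm P)^\Phi$ is bijective. Inverting $z$ we see
that $N^\Phi\to N_\kappa^\Phi$ is bijective. The same holds for $N^\vee$.

Choose an invariant basis of $N_\kappa$. Lift it and its dual basis to invariant
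elements $e_1,\dots,e_r\in N$ and $e_1^\vee,\dots,e_r^\vee\in N^\vee$. The matrix
$(\langle e_i,e_j^\vee\rangle)$ is fixed by $\sigma^l$ and is the identity modulo
$\Fm$. An element $x\in\Fm$ with $x^{q^l}=x$ is zero, so this matrix is the
identity. Thus the $e_i$ are a basis of a direct summand of $N$ of rank $r$, which
must be all of $N$.
\end{proof}

\section{Relation between the two notions over an arbitrary base}

For an $A$-motive $\ulM$ over $S$ and an $S$-scheme $T$, let $X_\ulM(T)$ be the set
of isomorphism classes of prolongations of $\ulM_T$. Vector bundles descend and
prolongations have no automorphisms, so $X_\ulM$ is an fpqc sheaf.

\begin{Theorem}\label{ThmX}
Let $\ulM$ be a pure $A$-motive over an arbitrary $A$-scheme $S$.
\begin{enumerate}
\item $X_\ulM$ is represented by a separated \'etale $S$-scheme. \'Etale locally on
$S$ it is a disjoint union of finite \'etale schemes.
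\item $X_\ulM\to S$ is a Nisnevich covering.
\end{enumerate}
Conversely, an $A$-motive which acquires a prolongation after a surjective base
change is pure.
\end{Theorem}

\begin{proof}
1. We first find a periodic lattice \'etale locally. By Lemma~\ref{LemBounded} we
may assume for this that $S=\Spec R$ is noetherian. Over the strict henselization
at a point, the span of an invariant basis is a periodic lattice by
Proposition~\ref{PropHensel}. The corresponding extension of $M$ is of finite
presentation, so it is defined over an affine \'etale neighborhood of the point.
Let $\Lambda$ be its lattice. By (L2) the condition $\Phi\Lambda=\Lambda$ is the
equality of two direct summands of some $z^{-n}\Lambda/z^n\Lambda$. So it holds
after refining the neighborhood.

Now let $S$ be affine with a periodic lattice $\Lambda$, and let $Y_n$ be as in
Lemma~\ref{LemRigid} with $j=1$. Apply part 2 of that lemma to the universal
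lattice $\Lambda'$ over $Y_n$ and to $\tau\Lambda'$. It shows that the admissible
lattices form an open and closed subscheme $X_n\subset Y_n$. The maps
$X_n\to X_{n+1}$ are monomorphisms of finite \'etale schemes, hence open and closed
immersions. By Lemma~\ref{LemDict} every point of $X_\ulM$ with values in an affine
scheme lies in some $X_n$. So $X_\ulM$ is the disjoint union of $X_1$ and the
$X_{n+1}\smallsetminus X_n$. For general $S$ we use that \'etale descent is
effective for separated \'etale morphisms \cite[Tag~02W8]{St}.

2. This is Corollary~\ref{CorSum} over a field. The converse follows from
Lemma~\ref{LemBounded}.
\end{proof}

\begin{Corollary}\label{CorLocal}
Over quasi-compact $A$-schemes the functor $\FF\mapsto\ulM(\FF)$ from the
quasi-isogeny category of abelian $\tau$-sheaves to that of pure $A$-motives is
fully faithful, and it is essentially surjective locally for the Nisnevich
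topology. Over every henselian local $A$-algebra it is an equivalence.
\end{Corollary}

\begin{proof}
Combine Proposition~\ref{PropFF} and Theorem~\ref{ThmX}. A Nisnevich covering of a
henselian local scheme has a section.
\end{proof}

The essential image over $S$ itself is described as follows.

\begin{Proposition}\label{PropCrit}
For an $A$-motive $\ulM$ over an $A$-scheme $S$ the following are equivalent:
\begin{enumerate}
\item $\ulM$ has a prolongation,
\item $\ulM$ is quasi-isogenous to $\ulM(\FF)$ for an abelian $\tau$-sheaf $\FF$,
\item $\ulM$ is uniformly pure,
\item $\ulM_{S'}$ is uniformly pure for a finite \'etale surjective $S'\to S$.
\end{enumerate}
\end{Proposition}

\begin{proof}
A quasi-isogeny induces a $\tau$-equivariant isomorphism of the modules $N$ over
every affine open subset, so $2\Rightarrow3$ by (L1). The implications
$1\Rightarrow2$ and $3\Rightarrow4$ are trivial. Assume 4, and choose a
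prolongation over $S'$ by Corollary~\ref{CorSum}. \'Etale locally on $S$ the scheme
$S'$ is a finite union of copies of $S$, and we obtain finitely many admissible
lattices. Their sum is an admissible lattice by Lemma~\ref{LemRigid}. It is
independent of the numbering and commutes with base change. So these sums glue to a
section of $X_\ulM$.
\end{proof}

\section{The bases over which the equivalence holds}

\begin{Theorem}\label{ThmBase}
Let $S=\Spec R$ be a connected affine $A$-scheme. Consider the conditions
\begin{itemize}
\item[(a)] every connected finite \'etale $S$-scheme is irreducible,
\item[(b)] every pure $A$-motive over $S$ has a prolongation,
\item[(c)] $\FF\mapsto\ulM(\FF)$ is an equivalence between the quasi-isogeny
categories of abelian $\tau$-sheaves and of pure $A$-motives over $S$.
\end{itemize}
Then (a)\,$\Rightarrow$\,(b)\,$\Leftrightarrow$\,(c). Under (a), every prolongation
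of the generic fiber of a pure $A$-motive extends uniquely to $S$. If $R$ is
essentially of finite type over a field, all three conditions are equivalent.
\end{Theorem}

Each direction needs one preparation. The first is special to affine schemes in
characteristic $p$. Its proof uses the matrix identity behind Whitehead's lemma.

\begin{Lemma}\label{LemEmbed}
Let $R$ be an $\Fq$-algebra. Every finite $R$-algebra $R'$ with $\Omega_{R'/R}=0$
is a quotient of a finite \'etale $R$-algebra.
\end{Lemma}

\begin{proof}
Let $y$ be a column of $n$ generators of the $R$-module $R'$, and let $y^{(q)}$ be
the column of their $q$-th powers. These generate $R'$ too. Indeed, by Nakayama's
lemma we may check this when $R$ is a field. Then $R'$ is \'etale and its relative
Frobenius is bijective. So $y^{(q)}=Gy$ and $y=Hy^{(q)}$ for square matrices $G,H$
over $R$. The matrix
\[
U=\begin{pmatrix}1&0\\-H&1\end{pmatrix}\begin{pmatrix}G&1\\1&0\end{pmatrix}
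\in\GL_{2n}(R)\qquad\text{satisfies}\qquad
U\binom{y}{0}=\binom{y^{(q)}}{0}.
\]
The algebra $R[x_1,\dots,x_{2n}]/(x^{(q)}-Ux)$ is finite over $R$, and it is
\'etale because its Jacobian matrix is $-U$. It maps onto $R'$ by
$x\mapsto\binom{y}{0}$.
\end{proof}

\begin{Proposition}\label{PropCounter}
Let $R$ be an $A$-algebra which is essentially of finite type over a field, and
assume that a point $u\in\Spec R$ lies on two irreducible components. Let $\ulM_0$
be a uniformly pure $A$-motive of rank $r_0$ and dimension $d_0$ over $R$, and let
$n\ge2$. Then there is a pure $A$-motive of rank $nr_0$ and dimension $nd_0$ over
$R$ which has no periodic lattice.
\end{Proposition}

\begin{proof}
Let $\Fp_1\ne\Fp_2$ be minimal primes contained in $u$. Choose $f_i\notin\Fp_i$
lying in all other minimal primes. Then $f_1$ and $f_2$ vanish at $u$, and $f_1f_2$
is nilpotent. In $R/\Fp_i$ the element $f_i$ is a non-zero non-unit, so it is
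transcendental over the ground field. Hence the fraction field $K_i$ of $R/\Fp_i$
has a normalized discrete valuation $w$ with $w(f_i)<0$. Choose $g\in R$ outside
$\Fp_i$ with $p\nmid w(g)$, and replace $f_i$ by $gf_i^{pa}$ for large $a$. Then
$w(f_i)$ is negative and prime to $p$. So $y-y^q=f_i$ has no solution in $K_i$, and
this equation defines a non-trivial $\Fq$-torsor over $\Spec R/\Fp_i$. Let $Z_i$ be
the connected component of the point $(u,0)$ in this torsor. It has degree greater
than one, so it also contains a point $(u,\alpha_i)$ with $\alpha_i\in\BF_q^\times$.

Let $t\in A$ be non-constant, let $E_{12},E_{21}$ be the usual $n\times n$ matrix
units, and put
\[
T=1+f_1tE_{12}+f_2E_{21}\in\GL_n(A_R),\qquad
\ulM=\bigl(M_0^{\oplus n},\;T\circ\tau_{M_0}^{\oplus n}\bigr).
\]
Over $Z_1$ put $g_1=1+ytE_{12}$, and over $Z_2$ put $g_2=1+yE_{21}$. Then
$T\sigma(g_i)=g_i$, so $g_i$ is an isomorphism $\ulM_0^{\oplus n}\to\ulM$ over
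$Z_i$. On the other reduced components $T=1$. Therefore $\ulM$ is pure by
Lemma~\ref{LemBounded}.

Suppose that $\Lambda$ is a periodic lattice for $\ulM$. Let $\Lambda_0$ be one for
$\ulM_0$. Since $T(u)=1$, the fibers of $\ulM$ and $\ulM_0^{\oplus n}$ at $u$
coincide. For large $a$ the set
\[
\Sigma=\bigl\{\gamma\in\GL_n(A):\;
\Lambda_u\subset z^{-a}\gamma\,\Lambda_{0,u}^{\oplus n}\bigr\}
\]
contains $1$. It is finite, because for $\gamma\in\Sigma$ the entries of
$\gamma^{-1}$ are elements of $A$ of bounded pole order. For any
$\gamma\in\GL_n(A)$ both $\Lambda$ and $z^{-a}g_i\gamma\Lambda_0^{\oplus n}$ are
periodic lattices for $\ulM$ over the connected scheme $Z_i$. By
Lemma~\ref{LemRigid}, an inclusion between them at $(u,0)$ implies the same
inclusion at $(u,\alpha_i)$. So $\Sigma$ is stable under left multiplication by
$\gamma_1=1+\alpha_1tE_{12}$ and $\gamma_2=1+\alpha_2E_{21}$. But
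$\gamma_1\gamma_2$ has the non-constant trace $n+\alpha_1\alpha_2t$, so it has
infinite order. This contradicts the finiteness of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmBase}]
The equivalence of (b) and (c) follows from Propositions~\ref{PropFF} and
\ref{PropCrit}.

Assume (a). Then $S$ is irreducible, say with generic point $\eta$. Let $\ulM$ be
pure and put $X=X_\ulM$. Let $x$ be a $\kappa(\eta)$-rational point of the generic
fiber of $X$; such points exist by Theorem~\ref{ThmX}. Let $Y\subset X$ be the
reduced closure of $x$. Choose an \'etale surjection $S'\to S$ with $S'$ affine,
such that $X_{S'}$ is a disjoint union of finite \'etale schemes. Then $Y_{S'}$ is
the closure of the finitely many points above $x$, so it meets only finitely many
of these. Hence $Y$ is finite and unramified over $S$. By Lemma~\ref{LemEmbed} it
is a closed subscheme of a finite \'etale $S$-scheme $Z$, which we may take to be
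connected. By (a), $Z$ is irreducible. So $x$ is its only point above $\eta$, and
$Z\to S$ has degree one. Thus $Y\cong S_{\rm red}$. Since $X$ is \'etale over $S$,
this section over $S_{\rm red}$ extends to $S$. It is the only section through $x$,
because $X\to S$ is separated and unramified and $S$ is connected.

Finally let $R$ be essentially of finite type over a field, and assume that (a)
fails. Then some finite \'etale $R$-algebra $R'$ has a point lying on two
irreducible components. By the theory of Hayes \cite{Hay} there is a Drinfeld
$A$-module of rank one over a normal domain $A^+$ which is finite \'etale over $A$.
Its motive $\ulM_0$ is pure of rank and dimension one, and it is uniformly pure by
what we have just proved. Replace $R'$ by $R'\otimes_AA^+$. By faithful flatness it
still has a point on two components. Proposition~\ref{PropCounter} gives a pure
$A$-motive $\ulM$ of weight one over $R'$ without periodic lattice.

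Since $R'$ is \'etale over $R$, restriction of scalars commutes with $\s$. It turns
$\ulM$ into an $A$-motive $\ulM_*$ over $R$. The geometric fibers of $\ulM_*$ are
direct sums of geometric fibers of $\ulM$, so $\ulM_*$ is pure. Suppose it had a
prolongation. Then $\ulM_*\otimes_RR'$ would have a periodic lattice $\Lambda$. The
diagonal idempotent $e\in R'\otimes_RR'$ commutes with $\tau$ and cuts out the
direct summand $\ulM$. The map $g=e+z^a(1-e)$ is an automorphism of $N$ commuting
with $\tau$, and $\Lambda+e\Lambda=\Lambda+g\Lambda$ for large $a$. This is a
periodic lattice by Lemma~\ref{LemRigid}, and it is stable under $e$. So its direct
summand $e\Lambda$ is a periodic lattice for $\ulM$, a contradiction. Hence (b)
fails.
\end{proof}

\begin{Corollary}\label{CorNormal}
Over a locally noetherian, geometrically unibranch $A$-scheme, for instance a
normal one, every pure $A$-motive has a prolongation.
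\end{Corollary}

\begin{proof}
Connected \'etale schemes over such a base are irreducible. We may thus assume that
the base is irreducible, and then its non-empty affine open subsets satisfy (a).
The unique extensions of one prolongation of the generic fiber glue.
\end{proof}

\begin{Example}\label{ExBase}
Let $L$ be a field over $A$.

1. Let $A=\Fq[t]$, let $\theta=c^\ast(t)$, and let $R$ be the local ring of
$L[x,y]/(xy)$ at the origin. By the proof of Proposition~\ref{PropCounter} the
matrix $\tau=(t-\theta)\left(\begin{smallmatrix}1&xt\\y&1\end{smallmatrix}\right)$
defines a pure $A$-motive over $R$ without prolongation. So in
Corollary~\ref{CorLocal} the Nisnevich topology cannot be replaced by the Zariski
topology.

2. The henselian ring $L[[x,y]]/(xy)$ satisfies (c) but not (a). So the last
assertion of Theorem~\ref{ThmBase} is false for general noetherian rings.

3. For odd $p$ the Whitney umbrella $S=\Spec L[x^2,xy,y]$ is not geometrically
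unibranch, but it satisfies (a). Indeed, let $\tilde S$ be the affine plane which
normalizes it, let $Z\to S$ be connected and finite \'etale, and put
$\tilde Z=Z\times_S\tilde S$. Since $\tilde S\times_S\tilde S$ is connected, every
connected component of $\tilde Z\times_Z\tilde Z$ meets the diagonal. So open and
closed subsets of $\tilde Z$ descend to $Z$. Thus $\tilde Z$ is connected and
normal, and $Z$ is irreducible.
\end{Example}

\section{Semistable and minimal abelian $\tau$-sheaves}\label{SectSS}

\begin{Theorem}\label{ThmSS}
Every pure $A$-motive over a separably closed field has a prolongation in which
$\F_0$ is semistable of degree zero. Over an arbitrary $A$-scheme, it has \'etale
locally a prolongation in which all fibers of $\F_0$ are semistable of degree zero.
\end{Theorem}

We begin with coordinates at $\infty$. Let $\ulM$ be pure over a separably closed
field $L$. The points $\infty_\nu$ of $C_L$ above $\infty$, for
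$\nu\in\Z/\delta\Z$, decompose $N$ into $L((z))$-vector spaces $N_\nu$. We number
them so that $\tau$ maps $N_\nu$ to $N_{\nu+1}$. Since $N$ has an invariant basis,
$V_\nu=N_\nu^\Phi$ is an $\BF_{q^l}((z))$-structure on $N_\nu$. On
$\bigoplus V_\nu$ we have $\tau^l=z^{-k}$, so $\tau$ is bijective there. The field
$\BF_{q^l}((z))$ and the operator $\tau^\delta$ make $V_0$ a module over the cyclic
algebra of degree $h$ over $\BF_{q^\delta}((z))$ in which
$(\tau^\delta)^h=z^{-k}$. This is a division algebra because $\gcd(k,h)=1$. Choose
a basis $v_1,\dots,v_m$ of $V_0$ over it. We call the elements
\[
b=z^{-i}\tau^jv_s\in N_j\qquad(i,j\in\Z,\ 1\le s\le m)
\]
\emph{monomials}, and we call $il+jk$ the \emph{level} of $b$. Each monomial has a
unique such expression with $0\le j<l$, and also a unique one with $0\le i<k$.
Every element of $N$ is uniquely a series $\sum c_bb$ with $c_b\in L$ and levels
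bounded above, and $\tau(\sum c_bb)=\sum c_b^q\,\tau b$. Two monomials in the same
$N_\nu$ with the same level and the same $s$ are equal. Indeed, $\delta\mid j-j'$
and $(i'-i)l=(j-j')k$ force $l\mid j-j'$.

Order the monomials lexicographically by $(\text{level},s,i)$, where $0\le i<k$.
The resulting ordered set is isomorphic to $\Z$, and it has two properties:
\begin{itemize}
\item[(O1)] $\tau$ is an order preserving bijection of the set of monomials,
\item[(O2)] $z^{-1}b>b$, and $z^{-1}$ preserves the order among the monomials of
each $N_\nu$.
\end{itemize}
Let $B$ be a set of monomials which is bounded above, contains all small monomials,
and satisfies $zB\subset B$. The series supported on $B$ form a periodic lattice
$\Lambda_B$, and $\tau\Lambda_B=\Lambda_{\tau B}$. We shall choose $B$ by means of
Harder-Narasimhan filtrations.

For a vector bundle $\G$ on $C_L$ let $\G^+$ be the step of its Harder-Narasimhan
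filtration which collects the positive slopes. Call $\G$ \emph{positive} if
$\G=\G^+$. Every positive subsheaf of $\G$ lies in $\G^+$. Positivity is preserved
by twisting with an effective divisor. It is also preserved by $\s$, because the
filtration commutes with extension of the ground field \cite[Theorem~1.3.7]{HL}.

\begin{Lemma}\label{LemHN}
Let $\G'\subset\G$ be vector bundles with $\dim_L\G/\G'=1$. Then
$\deg\G^+-\deg(\G')^+$ equals $0$ if $\G^+\subset\G'$, and equals $1$ otherwise.
\end{Lemma}

\begin{proof}
Subsheaves of $\G/\G^+$ have degree $\le0$, and non-zero quotients of $\G^+$ have
degree $>0$. So every subsheaf $\W\subset\G$ satisfies $\deg\W\le\deg\G^+$, with
equality only if $\G^+\subset\W$. If $\G^+\subset\G'$ then $(\G')^+=\G^+$.
Otherwise this remark, applied to $\G'$ and to $\G$, gives
$\deg\G^+-1=\deg(\G^+\cap\G')\le\deg(\G')^+<\deg\G^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSS}]
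For a monomial $b$ let $\G_b$ be the extension of $M$ given by the lattice
$\Lambda_{\{b'\le b\}}$. Consecutive bundles in this chain differ by length one.
For a non-zero coherent subsheaf $\W$ of one of them, let $\lead(\W)$ be the least
$b$ with $\W\subset\G_b$. It is the largest monomial which occurs in an element of
the completion of $\W$ at $\infty$. Put
\[
\Gamma=\{\lead(\W):\ \W\ne0\text{ is positive}\}.
\]
Then $b\in\Gamma$ if and only if $\G_b^+$ is not contained in the predecessor of
$\G_b$. Comparison with the twists $\G_{b_0}(n\cdot\infty)$ of a fixed member shows
that $\G_b^+=0$ for small $b$ and $\G_b^+=\G_b$ for large $b$. So $\Gamma$ is
bounded below and contains all large monomials. By Lemma~\ref{LemHN},
\begin{equation}\label{EqCount}
\#\{b'\in\Gamma:\ b'\le b\}=\deg\G_b\qquad\text{for large }b.
\end{equation}

Let $b=\lead(\W)$ with $\W$ positive. By (O1) the map $\tau$ embeds $\s\G_b$ into
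$\G_{\tau b}$, and $\lead(\tau(\s\W))=\tau b$. Since $\s\W$ is positive,
$\tau b\in\Gamma$. If $b\in N_\nu$, then $\W(\infty_\nu)$ is positive, and
$\lead(\W(\infty_\nu))=z^{-1}b$ by (O2). So $z^{-1}b\in\Gamma$.

Let $B$ be the complement of $\Gamma$. We have shown that $zB\subset B$ and
$B\subset\tau B$. So $\Lambda_B$ is an admissible lattice and defines a
prolongation $\FF$. For large $b$ the length of $\G_b/\F_0$ is the left side of
\eqref{EqCount}, whence $\deg\F_0=0$. If $\F_0^+$ were non-zero, then
$\lead(\F_0^+)$ would lie both in $\Gamma$ and in $B$. So $\F_0^+=0$, and $\F_0$ is
semistable.

Over an arbitrary base $S$, the locus in $X_\ulM$ where $\F_0$ is semistable of
degree zero is open \cite[Proposition~2.3.1]{HL}. It is \'etale over $S$ by
Theorem~\ref{ThmX}, and it maps onto $S$ by the above.
\end{proof}

\begin{Example}\label{ExSS}
The field must in general be extended. Let $A=\Fq[t]$ and $\theta=c^\ast(t)$, and
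let $f\in L$ not be of the form $y-y^q$. Put
$T=\left(\begin{smallmatrix}1&ft\\0&1\end{smallmatrix}\right)$. As in the proof of
Proposition~\ref{PropCounter}, $\tau=(t-\theta)T$ defines a pure $A$-motive with
$k=l=1$. Suppose that it has a prolongation over $L$ with $\F_0$ semistable. After
a twist $\F_0$ is trivial. In a basis of its global sections the matrix of $\tau$
has degree at most one and is divisible by $t-\theta$. So $T$ is $\sigma$-conjugate
in $\GL_2(L[t])$ to a constant matrix. Setting $t=0$ and $t=1$ shows that
$\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$ is $\sigma$-conjugate
to $1$ in $\GL_2(L)$. This contradicts the choice of $f$.
\end{Example}

For coprime $r$ and $d$ the monomials also give a canonical prolongation. In
analogy with Oort \cite{Oo} we call an admissible lattice $\Lambda$, and its
prolongation, \emph{minimal} if $z^a\tau^j\Lambda\subset\Lambda$ for all $a,j\ge0$
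with $al\ge jk$.

\begin{Theorem}\label{ThmCoprime}
\begin{enumerate}
\item If $\gcd(r,d)=1$, every pure $A$-motive of rank $r$ and dimension $d$ over
any $A$-scheme has a unique minimal prolongation with $0\le\deg\F_0<\gcd(k,l)$.
\item If $\gcd(r,d)>1$, there are a field $L$ over $A$ and a pure $A$-motive of
rank $r$ and dimension $d$ over $L[x,y]/(xy)$ which is not quasi-isogenous to any
$\ulM(\FF)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
1. By periodicity it suffices to test minimality for $0\le j<l$ and
$a=\lceil jk/l\rceil$. So by Lemma~\ref{LemRigid} the stated conditions define an
open and closed subscheme of $X_\ulM$. It is \'etale over the base, and we have to
show that each of its geometric fibers is a single point.

Let $L$ be algebraically closed. For an occurring level $\lambda$ let
$\Lambda_\lambda$ be the lattice given by the monomials of level $\le\lambda$. It
is minimal, since $z^a\tau^j$ changes levels by $jk-al$. Conversely let $\Lambda$
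be minimal, and let $\lambda$ be least with $\Lambda\subset\Lambda_\lambda$. As
$m=1$, each level occurs at most once in each $N_\nu$. So $\Lambda$ contains an
element $b+(\text{terms of lower level})$ with $b$ of level $\lambda$. Every
monomial $b'$ of level $\le\lambda$ has the form $z^a\tau^jb$ with $j\ge0$ and
$al\ge jk$. Hence $\Lambda$ contains an element $b'+(\text{terms of lower level})$.
Since $\Lambda$ is closed, $\Lambda=\Lambda_\lambda$. Every occurring level belongs
to exactly $\gcd(k,l)$ monomials. So the degrees of the $\Lambda_\lambda$ form an
arithmetic progression with this difference, and exactly one lies in the given
range.

2. The field $Q'=Q(z^{1/h})$ has degree $h$ over $Q$ and is totally ramified at
$\infty$. Let $A'$ be the integral closure of $A$ in it. Take a Drinfeld
$A'$-module of rank one over an algebraic closure $L$ of $Q'$. The $k$-th tensor
power of its motive is a pure $A'$-motive of rank $1$ and dimension $k$. A lattice
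for $A'$ is also a lattice for $A$. So over $A$ we obtain a pure motive $\ulM_0$ of
rank $h$ and dimension $k$. Apply Proposition~\ref{PropCounter} with $n=m$ to its
base change to $L[x,y]/(xy)$, and use Proposition~\ref{PropCrit}.
\end{proof}

\section{Moduli of pure $A$-motives}

Let $\Mot^{r,d}$ and $\Ab^{r,d}$ be the fppf stacks over $\Spec A$ of pure
$A$-motives and of abelian $\tau$-sheaves of rank $r$ and dimension $d$. Note that
purity is an fppf local property by Lemma~\ref{LemBounded}. Let
$\Ab^{r,d}_{\rm ss}$ be the open substack on which $\F_0$ is fiberwise semistable
of degree zero.

\begin{Theorem}\label{ThmModuli}
\begin{enumerate}
\item The morphism $\Ab^{r,d}\to\Mot^{r,d}$ is representable, separated and
\'etale. Its restriction to $\Ab^{r,d}_{\rm ss}$ is surjective.
\item $\Mot^{r,d}$ is a quasi-compact Deligne-Mumford stack, locally of finite type
over $A$.
\item If $\gcd(r,d)=1$, then $\Mot^{r,d}$ is separated and is isomorphic to an open
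and closed substack of $\Ab^{r,d}$. Otherwise it is not quasi-separated.
\end{enumerate}
\end{Theorem}

\begin{proof}
1. This restates Theorems~\ref{ThmX} and \ref{ThmSS}.

2. As in \cite[\S3]{Ha1}, the morphism $(\F_0,c):\Ab^{r,d}\to\Bun_r\times C'$ is
representable, separated and of finite type, where $\Bun_r$ is the stack of vector
bundles of rank $r$ on $C$. Namely, the chains
$\F_0\subset\dots\subset\F_l=\F_0(k\cdot\infty)$ form a closed subscheme of a flag
scheme. The maps $\tau_0,\dots,\tau_{l-1}$ are parametrized by an affine scheme of
finite presentation. Commutativity is a closed condition. Injectivity on the fibers
is an open condition, under which the cokernels are locally free of rank $d$. Their
annihilation by $\CJ^d$ is then a closed condition.

Semistable bundles of rank $r$ and degree zero form a bounded family
\cite[\S1.7]{HL}. So $\Ab^{r,d}_{\rm ss}$ has a smooth atlas of finite type over
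$A$. By 1 it maps to $\Mot^{r,d}$ by a representable smooth surjection. Hence
$\Mot^{r,d}$ is an algebraic stack \cite[Tag~05UL]{St}, and it is quasi-compact and
locally of finite type. If two isomorphisms of $A$-motives agree modulo an ideal of
square zero, their difference $f$ satisfies $\s f=0$. Then $f\circ\tau=0$, so
$\CJ^df=0$ and $f=0$. Thus the diagonal is unramified, and the stack is
Deligne-Mumford \cite[Tag~06N3]{St}.

3. If $m>1$, take $\ulM_0$ as in the proof of Theorem~\ref{ThmCoprime}. The
automorphism space of $\ulM_0^{\oplus m}$ is unramified over $L$ and contains the
infinite group $\GL_m(A)$. So it is not quasi-compact.

If $m=1$, Theorem~\ref{ThmCoprime} identifies $\Mot^{r,d}$ with an open and closed
substack of $\Ab^{r,d}$. So its diagonal is separated and of finite type, and it
remains to check the valuative criterion. Let $\ulM,\ulM'$ be $A$-motives over a
discrete valuation ring $R$ with uniformizer $\varpi$, and let $f$ be an
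isomorphism of their generic fibers. Let $n$ be maximal with
$f\in\varpi^n\Hom_{A_R}(M,M')$. The corresponding integer for $\s f$ is $qn$. Since
$\tau$ and $\tau'$ are isomorphisms at the prime ideal $\varpi A_R$, the equation
$f\circ\tau=\tau'\circ\s f$ gives $n=qn$. So $n=0$. The same holds for $f^{-1}$,
and $f$ extends to an isomorphism over $R$.
\end{proof}

Anderson \cite[1.9]{An} showed that pure $t$-motives over a perfect field are
finitely generated over the twisted polynomial ring in $\tau$. We obtain the
following version for families, by the filtration argument of Drinfeld \cite{Dr}.

\begin{Corollary}\label{CorModule}
Let $\ulM$ be a pure $A$-motive of dimension $d$ over an $A$-algebra $R$. Then
$M_{R'}$ is free of rank $d$ over $R'\{\tau\}$ for a faithfully flat \'etale
$R$-algebra $R'$. In particular $\ulM$ is the motive of an abelian Anderson
$A$-module over $R$.
\end{Corollary}

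\begin{proof}
Restriction of coefficients to a subring $\Fq[t]\subset A$ preserves the dimension
and, as above, purity. So for the first assertion we may assume $A=\Fq[t]$. By
Theorem~\ref{ThmSS} we may assume that $\ulM=\ulM(\FF)$ and that the fibers of
$\F_0$ are trivial bundles. Put $\E_i=\F_i(-\infty)$. The cohomology of $\E_0$
vanishes on all fibers, hence over $R$. Thus $M$ is the increasing union of the
modules $H^0(\E_i)\cong H^0(\E_i/\E_0)$ for $i\ge0$. Since the $\tau_i$ are
isomorphisms near $\infty$, they identify $\s(\E_i/\E_{i-1})$ with
$\E_{i+1}/\E_i$. After localizing, $H^0(\E_1)$ is free of rank $d$ over $R$, and
any basis of it is a basis of $M$ over $R\{\tau\}$. The second assertion follows
from \cite[Theorem~3.5]{Ha2}. By that theorem, the motives of abelian Anderson
$A$-modules are those which become finite free over $R'\{\tau\}$ after a faithfully
flat extension $R'$.
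\end{proof}

\begin{Remark}
Let $A=\Fq[t]$. Multiplication by $t^k$ identifies $\E_1/\E_0$ with
$\E_{l+1}/\E_l$. So in the above basis $t^k$ acts by a matrix polynomial of degree
$l$ in $\tau$ with invertible leading coefficient. The existence of such an
\emph{almost strictly pure} basis over an algebraically closed field is due to Chen
and Maurischat \cite[Theorem~5.3]{CM}, who use a non-commutative Birkhoff
factorization.
\end{Remark}

\section{Abelian $\tau$-sheaves of characteristic $\infty$}

Let $L$ be a field and let $c:\Spec L\to C$ have image $\infty$. If $\FF$ has
characteristic $c$, then $\ulM(\FF)$ is an \emph{\'etale $\tau$-module}, that is, a
finite projective $A_L$-module $M$ with an isomorphism $\tau:\s M\to M$. It no
longer determines the weight \cite[Example~3.6]{BH}. So we fix $k$, $h$ and
$l=\delta h$, and we define $N$, lattices and $\Phi=z^k\tau^l$ as before. By
Lemma~\ref{LemBounded} the boundedness of $\Phi$ is equivalent to purity in all
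other characteristics. It is the right condition here as well.

\begin{Theorem}\label{ThmInfty}
An \'etale $\tau$-module of rank $r$ over $L$ is isomorphic to $\ulM(\FF)$ for an
abelian $\tau$-sheaf $\FF$ of characteristic $c$ and weight $k/h$ if and only if
$h$ divides $r$ and $\Phi$ is bounded on $N$. The functor $\FF\mapsto\ulM(\FF)$ is
an equivalence between the quasi-isogeny categories of these abelian
$\tau$-sheaves and of these $\tau$-modules.
\end{Theorem}

\begin{proof}
The second assertion follows from the first and Proposition~\ref{PropFF}. The
conditions are necessary, because $d=rk/h$ is an integer and the lattices
$\Lambda_i$ of the $\F_i$ satisfy $\Phi\Lambda_0\subset z^k\Lambda_l=\Lambda_0$.

For the converse put $d=rk/h$. As $L$ contains $\BF_\infty$, we have
$N=\bigoplus N_\nu$ as in Section~\ref{SectSS}. We let $\infty_0$ be the graph of
$c$ and put $\Theta=\tau^\delta$. Call a sequence $(P_j)_{j\in\Z}$ of
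$L[[z]]$-lattices in $N_0$ a \emph{chain} if
\[
P_j+\Theta P_j\subset P_{j+1}\qquad\text{and}\qquad P_{j+h}=z^{-k}P_j
\qquad\text{for all }j.
\]
By hypothesis there is a lattice $P\subset N_0$ with $z^k\Theta^hP\subset P$. Then
$P_j=\sum_{0\le i<h}z^{-k\lfloor(j-i)/h\rfloor}\Theta^iP$ is a chain. The point is
to find a chain in which every $P_{j+1}/P_j$ has length $d$.

For a chain put $e_j=[P_j:P]-jd$, where the bracket is the relative length. This
sequence has period $h$, since $kr=hd$. We want it to be constant, so we may assume
$h\ge2$. After multiplication by a power of $z$ all $e_j$ are $\ge0$. Among the
chains with this property choose one for which $e_1+\dots+e_h$ is least. If
$e_{j+1}>0$ then $P_{j+1}=P_j+\Theta P_j$. Otherwise we could replace $P_{j+1}$ by
a sublattice of colength one containing $P_j+\Theta P_j$, and change its translates
$P_{j+1+nh}$ accordingly. So in this case $P_{j+1}/P_j$ is a quotient of
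$\Theta P_j/\Theta P_{j-1}$, which has the same length as $P_j/P_{j-1}$. Hence
\[
e_{j+1}>0\quad\Longrightarrow\quad e_{j+1}-e_j\le e_j-e_{j-1}.
\]
If some $e_j$ is zero, this forces $e_{j+1}=0$, and all $e_j$ vanish. If not, the
differences $e_{j+1}-e_j$ are non-increasing and periodic, and their sum over a
period is zero. So they vanish. In both cases $e_j$ is constant.

Now put $\Lambda_i=\bigoplus_{0\le\nu<\delta}\tau^\nu
P_{\lfloor(i-\nu)/\delta\rfloor}$, and let $\F_i$ be the corresponding extension of
$M$. Then $\Lambda_i\subset\Lambda_{i+1}$ has colength $d$, and
$\Lambda_{i+l}=z^{-k}\Lambda_i$. Moreover $\tau\Lambda_i\subset\Lambda_{i+1}$, with
equality in the summands $N_\nu$ for $\nu\ne0$. So $\tau$ induces maps
$\tau_i:\s\F_i\to\F_{i+1}$ whose cokernels are supported at $\infty_0$. These have
length $\deg\F_{i+1}-\deg\F_i=d$, and so they are killed by $\CJ^d$. This is the
required abelian $\tau$-sheaf.
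\end{proof}

\begin{Remark}
Over an algebraically closed field the existence of such a chain is an instance of
the converse to Mazur's inequality for periodic lattice chains; compare Kottwitz
and Rapoport \cite{KR}. The argument above needs no extension of $L$.
\end{Remark}

\end{document}
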